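\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Exact solitary waves of the CH-DNLS equation]{Existence and Nonexistence of Exact Solitary Waves of the Camassa-Holm Derivative Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiscale expansions predict four families of approximate solitary waves of the Camassa-Holm derivative nonlinear Schr\"odinger (CH-DNLS) equation: dark and anti-dark waves of Korteweg-de Vries (KdV) type and of modified KdV (MKdV) type. We prove that exactly one of these families corresponds to exact solitary waves. On a background $q_0$, with deformation parameter $a$, an anti-dark wave of speed $c>6q_0^2$ exists if and only if $4|a|q_0^2\ge1+\sqrt{(c-6q_0^2)/(c-2q_0^2)}$. No smallness is assumed. The wave is smooth and unique for $c\le18q_0^2$, is peaked at large speeds, and tends to the KdV soliton at small amplitude. In contrast, the dark KdV solitons and both kinds of MKdV solitons have no exact counterparts in their asymptotic regimes.
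\end{abstract}

\maketitle

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH} is an integrable shallow water model, best known for its peaked solitary waves. Arnaudon \cite{Ar} showed how to deform other soliton equations in the way that leads from the Korteweg-de Vries (KdV) equation to the CH equation. Approximate dark and anti-dark solitons of his deformed nonlinear Schr\"odinger equation were found in Ref.~\cite{My}.

The derivative nonlinear Schr\"odinger (DNLS) equation describes Alfv\'en waves and has explicit dark and anti-dark solitons on a constant background \cite{Mj}. Its deformation, the CH-DNLS equation, is due to Dong, Wu and He \cite{DWH}. Guo, Ward, Mylonas and Kevrekidis \cite{GWMK} reduced it formally to the KdV and modified KdV (MKdV) equations. Each reduction gave dark and anti-dark approximate solitary waves, which they tested numerically. They left the question of exact solutions open, and we know of no later work that answers it.

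Here we decide which of these four families correspond to exact waves. Let the background be $1$, let $a>0$ be the deformation parameter, and let $c$ be the speed.
\begin{itemize}
\item For $c>6$ an anti-dark wave exists if and only if $4a\ge1+\sqrt{(c-6)/(c-2)}$. It is smooth for $c\le18$ and has a corner for $c\ge10+2\sqrt{16+a^{-2}}$ (Theorem~\ref{T1}).
\item No other smooth solitary wave has that speed, and the KdV approximation has error $O((c-6)^2)$ (Theorem~\ref{T2}).
\item For $a<1/4$ there is no dark wave with speed just below $6$. For any $a>0$ there is no solitary wave at all with speed just above $2$ (Theorem~\ref{T3}). These are the regimes of the other three families.
\end{itemize}

Several ideas come from earlier work. If the Schr\"odinger term is dropped and the field is real, the model becomes the modified CH equation, whose profile equation is planar. Its smooth solitary waves have $6<c<18$ in our units \cite{DLL}, and our first integral extends the one used there. Our shooting argument follows the approach of Hofer and Toland \cite{HT} and Amick and Toland \cite{AT} to indefinite Hamiltonian systems. Deciding existence at a complex singularity goes back to Segur and Kruskal \cite{SK}; see Refs.~\cite{PRG,AM} for the fifth-order KdV equation, Ref.~\cite{AY} for the use of a Volterra equation, and Ref.~\cite{GGSZ} for a recent rigorous treatment of breathers. Such an analysis is needed because resonance with linear waves does not by itself exclude solitary waves \cite{TP,BGP}.

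In Section 2 we reduce the traveling wave problem exactly to two real equations. Section 3 constructs the anti-dark waves, and Section 4 treats their uniqueness and KdV limit. Section 5 proves nonexistence, and Section 6 lists what remains open.

\section{Model and Its Traveling Waves}

The CH-DNLS equation reads
\begin{equation}\label{pde}
\hat q_t=iq_{xx}-2(W\hat q)_x,\qquad \hat q=q-a^2q_{xx},\qquad W=|q|^2-a^2|q_x|^2 .
\end{equation}
By phase and scaling invariance we take the background $q_0=1$, and we assume $a>0$. For general $q_0>0$, replace $a$ by $|a|q_0^2$ and $c$ by $c/q_0^2$.

A \emph{solitary wave} is a nonconstant solution $q=Q(y)$, $y=(x-ct)/a$, with $Q\in C^3(\mathbb R)$ and $(Q,Q',Q'')\to(1,0,0)$ as $|y|\to\infty$. A \emph{peaked wave} has the same limits but fails to be $C^3$ at one point. We then require that $Q$ be Lipschitz, $Q'$ be locally of bounded variation, and $W$ be continuous. The product $W\hat q$ is thus a well-defined measure, and Eq.~\eqref{pde} is to hold in distributions. This agrees with the convention of Chang and Szmigielski \cite{CS} for the modified CH equation. A wave is \emph{anti-dark} if $|Q|\ge1$ and \emph{dark} if $|Q|\le1$.

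In terms of its speed, the KdV approximation of Ref.~\cite{GWMK} is
\begin{equation}\label{kdv}
\begin{gathered}
Q_{\rm KdV}=1+\frac{c-6}{4}\sech^2\chi\,\Big(1+\frac{iK}{2}\tanh\chi\Big),\\
\chi=K(x-ct),\qquad K=\sqrt{\frac{c-6}{16a^2-1}} .
\end{gathered}
\end{equation}
It is anti-dark with $c>6$ if $a>1/4$, and dark with $c<6$ if $a<1/4$. Both MKdV approximations have $c$ slightly above $2$.

For $c>2$ let $L=1-\partial_y^2$ and
\[
\alpha=\frac4{c-2},\quad \beta=\frac1{a^2(c-2)^2},\quad f=\frac{c-2W}{c-2},\quad h=1-f,\quad Z=h-\frac{h^2}2 .
\]
One integration of Eq.~\eqref{pde} gives
\begin{equation}\label{ode}
fLQ=1-i\sqrt\beta\,Q'.
\end{equation}
Since $W'=2\re(\bar Q'LQ)$, we get $ff'=-\alpha\re Q'$. Therefore
\begin{equation}\label{height}
\re Q=1+\frac Z\alpha=\frac{c+6}{8}-\frac{c-2}{8}f^2 .
\end{equation}
The function $f$ cannot vanish on an interval. There $\re Q$, $Q'$ and $W$, hence $|Q|$, would be constant, while $\im Q'\ne0$. We may thus divide the imaginary part of Eq.~\eqref{ode} by $f$, which gives $L\im Q=-\sqrt\beta\,h'/\alpha$. With $P=\frac12e^{-|y|}*h$ this means
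\begin{equation}\label{Q}
Q=1+\frac{Z-i\sqrt\beta\,P'}{\alpha}.
\end{equation}
The real part of Eq.~\eqref{ode} and the identity $W=1+2h/\alpha$ now become
\begin{gather}
fLZ=G:=\alpha h+\beta(h-P),\qquad LP=h,\label{sys}\\
Z'^2-\beta P'^2=U:=Z^2-\alpha h^2-\beta(h-P)^2.\label{en}
\end{gather}
Conversely, Eqs.~\eqref{Q}--\eqref{en} imply $W=1+2h/\alpha$ and Eq.~\eqref{ode}. The system is regular near $f=1$, so $(Z,Z',P,P')$ never vanishes along a solitary wave at a point with $h=0$.

The linearization of Eq.~\eqref{sys} at the background has solutions $e^{\lambda y}$, where $\gamma=1-\lambda^2$ solves
\begin{equation}\label{char}
\gamma^2-(\alpha+\beta)\gamma+\beta=0 .
\end{equation}
For $2<c<6$ one root lies in $(0,1)$ and the other exceeds $1$. There is then one real and one imaginary pair of exponents. For $c>6$ put $\mu=\sqrt{1-\alpha}$. The left side of Eq.~\eqref{char} is now positive at $\gamma=1$, and real exponents exist exactly when $\sqrt\beta\le1-\mu$, that is,
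\begin{equation}\label{cond}
4a\ge1+\sqrt{\frac{c-6}{c-2}} .
\end{equation}

This condition is necessary for a smooth or peaked anti-dark wave with $c>6$. Indeed, the reduction applies on the tail $y\gg1$. Let $\mathbf u=(Z,Z',P,P')$ and choose $y_j\to\infty$ with $|\mathbf u(y_j)|=\max_{y\ge y_j}|\mathbf u|$. A subsequence of $\mathbf u(y_j+\cdot)/|\mathbf u(y_j)|$ converges to a nonzero solution of the linearized system on $[0,\infty)$. Its $Z$-component is nontrivial, and it is nonnegative because $|Q|^2-1=2Z/\alpha+O(|\mathbf u|^2)$. An exponential polynomial with these properties must have a real exponent.

\section{Construction of Anti-Dark Waves of the CH-DNLS Equation}

In Sections 3 and 4 we assume $c>6$ and \eqref{cond}. Then $\alpha\ge(1+\mu)\sqrt\beta$, and the roots of Eq.~\eqref{char} satisfy $0<\gamma_2\le\sqrt\beta\le\gamma_1<1$. Put
\[
\lambda_j=\sqrt{1-\gamma_j},\qquad \kappa=\gamma_1+\gamma_2/2,\qquad V=Z-\gamma_1P .
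\]
Where $f>0$ we have $h=1-\sqrt{1-2Z}$, and Eq.~\eqref{sys} is equivalent to
\begin{equation}\label{coop}
\lambda_1^2P-P''=V+\frac{h^2}2,\qquad \lambda_2^2V-V''=\frac{h(\gamma_2V+\kappa h)}{f}.
\end{equation}
Differentiation gives
\begin{equation}\label{diff}
LP'=h',\qquad LV'=\frac{\gamma_2}{f}V'+Bh',\qquad B=\frac{\gamma_2V+2\kappa Z}{f^2}.
\end{equation}

Consider the region
\[
\Lambda=\{(Z,P):0<h<1,\ U>0\}.
\]
It is given by $\sqrt\beta\,|P-h|<\sqrt{Z^2-\alpha h^2}$ and $0<h<\min(1,h_*)$, where $h_*=2(1-\sqrt\alpha)$. Since $\sqrt{Z^2-\alpha h^2}\le\mu h$ and $Z\ge h/2$, we have
\begin{equation}\label{pos}
\gamma_2V+2\kappa Z\ge\gamma_2V+\kappa h\ge G>0\quad\text{on }\bar\Lambda\setminus\{0\}.
\end{equation}
We also need the following fact:
\begin{equation}\label{rest}
0<h<1,\quad U=0,\quad P\ge h\quad\Longrightarrow\quad V''<0 .
\end{equation}
To see it, let $d=1-h/2$ and $v=\sqrt{d^2-\alpha}$, so that $\sqrt\beta P''=hv$. We have $d-v=\alpha/(d+v)\ge1-\mu\ge\sqrt\beta$. As $0<f<d$,
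\[
Z''<Z-\frac Gd=\frac{hv(v+\sqrt\beta)}{d}\le hv\le\gamma_1P'' .
\]

We shoot from the crest. Let $\mathcal C$ be the part of $\partial\Lambda\setminus\{0\}$ on which $P\le h$. It is an arc, and $P<h$ on it except at its endpoint $P=h=\min(1,h_*)$. At each point of $\mathcal C$ prescribe
\[
P'(0)=0,\qquad Z'(0)=-\sqrt U .
\]
In the variable $s$ defined by $dy=f\,ds$, Eq.~\eqref{sys} is a polynomial system for $(h,Z',P,P')$ that preserves Eq.~\eqref{en}. In particular $h_s=Z'$ and $(Z')_s=fZ-G$. Solutions therefore depend continuously on the initial point, even where $h=1$. By \eqref{pos}, $f>0$ for small $s>0$, locally uniformly on $\mathcal C$.

Define two disjoint subsets of $\mathcal C$:
\begin{align*}
\mathcal A&=\{\text{for some }s_1>0,\ V'<0\text{ on }(0,s_1]\text{ and }P'(s_1)>0\},\\
\mathcal B&=\{\text{for some }s_1>0,\ P'<0\text{ on }(0,s_1]\text{ and }V'(s_1)>0\}.
\end{align*}
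At the endpoint of $\mathcal C$, both $V$ and $h$ initially decrease, by \eqref{pos} or \eqref{rest}. Then $P''=P-h$ makes $P'$ positive, so the endpoint lies in $\mathcal A$. At every other point $P'<0$ for small $s>0$, locally uniformly. Hence $\mathcal B$ is open.

A point with $h<1$ and $V''(0)\ge0$ lies in $\mathcal B$. In the case of equality this follows from $V''''(0)=-Bh''(0)>0$. Points near the origin are of this kind, since there $V\ge Z-\gamma_1h$ and $V''=\lambda_2^2V+O(h^2)$. At all remaining points $V'(0)<0$ or $(V')_s(0)<0$. As $V'(0)\le0$ on all of $\mathcal C$, it follows that $\mathcal A$ is open too. By connectedness, some point $(h_0,P_0)$ of $\mathcal C$ lies in neither set, and $0<P_0<h_0$ will follow from what comes next.

Along its orbit $P'$ and $V'$ are initially negative. While they remain so, $Z'<-\sqrt\beta\,|P'|$, so $U>0$ and the orbit lies in $\Lambda$. By Eqs.~\eqref{diff} and \eqref{pos}, $LP'\le0$ and $LV'\le0$. Hopf's lemma then shows that the first zero of $P'$ or $V'$ is simple. If only one of them vanished there, the initial point would lie in $\mathcal A\cup\mathcal B$. If both did, we would have $U=0$, $P''>0$ and $V''>0$, contrary to \eqref{rest}.

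Thus $P'<0$ and $V'<0$ for all $y>0$, and the orbit tends to an equilibrium with $U=0$. A nonzero one would satisfy both $(1-h)(1-h/2)=\alpha$ and $(1-h/2)^2=\alpha$, which is impossible. So $Z$ and $P$ decrease to $0$.

Extend $Z$ and $P$ evenly and define $Q$ by Eq.~\eqref{Q}. If $h_0<1$, this is a real-analytic solitary wave. If $h_0=1$, then $Z''$ is unbounded at $0$, but $Q$ is Lipschitz and $W=1+2h/\alpha$ is continuous. The measure $LQ$ has at most one atom, at $y=0$, where $f$ vanishes. Hence Eq.~\eqref{ode} holds as an identity of measures, and $Q$ is a peaked wave.

For $c\le18$ we have $h_0<h_*\le1$. On the other hand, if $U=0$ at the crest, then
\[
\tfrac14\le(1-h_0/2)^2=\alpha+\beta(1-P_0/h_0)^2<\alpha+\beta .
\]
So $\alpha+\beta\le1/4$ forces $h_0=1$ and $Z'(0^+)<0$. Finally,
\[
\tfrac12\alpha^2(|Q|^2)'=(\alpha+Z)Z'+\beta P'(P-h)<0\qquad(y>0),
\]
because $\sqrt\beta\,|P'|<|Z'|$ and $\sqrt\beta\,|P-h|<Z$. We have proved the following.

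\begin{theorem}\label{T1}
Let $c>6$. Eq.~\eqref{pde} has a smooth or peaked anti-dark wave of speed $c$ if and only if \eqref{cond} holds. In that case there is one with $Q(-y)=\overline{Q(y)}$ for which $\re Q$ and $|Q|$ decrease strictly on $y>0$. It is real-analytic if $c\le18$. If $c\ge10+2\sqrt{16+a^{-2}}$, it has a corner at its crest, of height $Q(0)=(c+6)/8$.
\end{theorem}

The criterion $16a^2>1$ of Ref.~\cite{GWMK} is the limit of \eqref{cond} as $c\downarrow6$. For $a\ge1/2$ every speed $c>6$ occurs.

\section{Uniqueness and KdV Limit of the Anti-Dark Waves}

Let $Q$ be any solitary wave of speed $c$. We assume no sign or symmetry.

\emph{Step 1: $f>0$.} Suppose that $f$ vanishes somewhere. There $G=0$, so $P=1+\alpha/\beta>2$. At the maximum of $P$ we have $h\ge P>2$ and $U\ge0$, which forces $h\ge2+2\sqrt\alpha$. At a maximum of $|h|$ we have $|P|\le|h|$, $Z''=fh''$ and $h''/h\le0$. Dividing Eq.~\eqref{sys} by $h$ gives
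\[
(1-h)(1-h/2)\le\alpha+2\beta<3\alpha .
\]
For $|h|\ge2+2\sqrt\alpha$ the left side is at least $\sqrt\alpha+2\alpha>3\alpha$, a contradiction.

\emph{Step 2: $P,V>0$.} At a negative minimum of $V$, the left side of the second equation in \eqref{coop} is negative. Also $U=(\gamma_1^2-\beta)P'^2\ge0$ there, so either $h\le0$ or the point lies in $\bar\Lambda$. The right side is nonnegative in both cases, by \eqref{pos} in the second. Hence $V\ge0$. The maximum principle in Eq.~\eqref{coop} now gives $P>0$ and then $V>0$.

\emph{Step 3: symmetry.} We use moving planes, as in Ref.~\cite{BS}. The right sides of Eq.~\eqref{coop} increase strictly in $P$ and $V$. For $y\ge b$ let
\[
\mathbf w_b(y)=(P,V)(2b-y)-(P,V)(y).
\]
Take $R$ large, and suppose $R'\ge\max(R,b)$ and $\mathbf w_b(R')\ge0$. Let $m_1,m_2$ be the suprema of the negative parts of the two components on $[R',\infty)$. Evaluating Eq.~\eqref{coop} at the minima gives
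\[
\lambda_1^2m_1\le2m_2+o(1)m_1,\qquad \lambda_2^2m_2\le o(1)(m_1+m_2)\qquad(R\to\infty).
\]
So $\mathbf w_b\ge0$ on $[R',\infty)$. In particular $\mathbf w_b\ge0$ for all $b\ge R$.

Let $b_0$ be least such that $\mathbf w_b\ge0$ for all $b\ge b_0$. It is finite because $P$ decays at $-\infty$. If $\mathbf w_{b_0}\not\equiv0$, both components are positive for $y>b_0$ and have positive slope at $b_0$. Then $\mathbf w_b\ge0$ on $[b,R']$, and hence everywhere, for a fixed large $R'$ and $b$ slightly below $b_0$. This is impossible. So $(P,V)$ is even about $b_0$, which we take to be $0$. Hopf's lemma gives $P',V'<0$ for $y>0$, and the orbit lies in $\Lambda$.

\emph{Step 4: concavity.} The function $h(Z)$ is convex. The functions $\sqrt{Z^2-\alpha h^2}\pm\sqrt\beta\,h$ are concave in $(Z,h)$, and they decrease in $h$ on the relevant range because $\alpha>\mu\sqrt\beta$. They are therefore concave in $Z$, and $\Lambda$ is convex. Likewise $\sqrt U$ is concave in $(Z,h,P)$, with $h$-derivative $-G/\sqrt U<0$. Thus $\log U$ is concave on $\Lambda$.

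Write $\mathbf x=(Z,P)$. Parametrize the half-orbit $y<0$ by $\sigma\in(0,1)$, where $d\sigma=U\,dy/J$ and $J=\int_{-\infty}^0U\,dy$. This integral is finite since $U\le Z'^2$. Put $\boldsymbol\pi=(Z',-\beta P')/J$ and let a dot denote $d/d\sigma$. Eqs.~\eqref{sys} and \eqref{en} become
\[
\dot{\boldsymbol\pi}=\tfrac12\nabla\log U(\mathbf x),\qquad \boldsymbol\pi=\nabla\Phi(\dot{\mathbf x}),\qquad \Phi(v)=\tfrac12\log(v_1^2-\beta v_2^2).
\]
The function $\Phi$ is strictly concave on the cone $v_1>\sqrt\beta\,|v_2|$.

Let $\mathbf x_1$ be the wave of Section 3 and $\mathbf x_2$ the given one. By the two concavity properties,
\[
I=(\boldsymbol\pi_1-\boldsymbol\pi_2)\cdot(\mathbf x_1-\mathbf x_2)
\]
satisfies $\dot I\le0$, strictly wherever $\dot{\mathbf x}_1\ne\dot{\mathbf x}_2$. Clearly $I(0)=0$. At $\sigma=1$ we have $\boldsymbol\pi_2=0$, and $\boldsymbol\pi_1$ is a nonnegative multiple of $(1,0)$ that vanishes unless $Z_1=1/2>Z_2$. So $I(1)\ge0$, and therefore $\mathbf x_1\equiv\mathbf x_2$. By Eq.~\eqref{en} the parametrizations by $y$ also agree.

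\emph{Step 5: small amplitude.} Fix $a>1/4$ and let $\epsilon=\mu^2\to0$. Then $\lambda_1^2\lambda_2^2=\epsilon$, $\lambda_2^2=1-1/(16a^2)+O(\epsilon)$, and $h,P,V\le h_*\le2\epsilon$. From $P''\le\lambda_1^2P$ we get $|P'|\le\lambda_1P$. Hence convolution with an exponential kernel whose rate is bounded below preserves the bound $O(P^2)$.

The right side of the equation for $V$ is at most $C\epsilon V+CP^2$, so $V=O(P^2)$. It follows that $h=P(1+O(\epsilon))$ and $(P^2)''=O(\epsilon P^2)$. The same equation then yields $V=\kappa P^2/\lambda_2^2+O(\epsilon P^2)$. Setting $P=\epsilon w(\lambda_1y)$ in the equation for $P$, we obtain
\[
w''=w-\tfrac32w^2+O(\epsilon w^2),\qquad w'^2=w^2\big(1-w+O(\epsilon w)\big).
\]
Thus $w(0)=1+O(\epsilon)$. Gronwall's inequality on $[0,1]$ and separation of variables on $[1,\infty)$ give $w=\sech^2(\cdot/2)+O(\epsilon)$ in $C^1(\mathbb R)$. We insert this in Eq.~\eqref{Q}, using $\epsilon=(c-6)/4+O(\epsilon^2)$ and $\lambda_1=2aK(1+O(\epsilon))$.

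\begin{theorem}\label{T2}
If $c>6$ and \eqref{cond} holds, every solitary wave of speed $c$ is a translate of the wave of Section 3. In particular, there is none when that wave is peaked. For fixed $a>1/4$,
\[
\sup|Q-Q_{\rm KdV}|=O\big((c-6)^2\big)\qquad\text{as }c\downarrow6 .
\]
\end{theorem}

\section{Nonexistence of Exact Dark KdV and MKdV Solitons}

For $2<c<6$ put
\[
\nu=a(c-2),\qquad \rho=2a\sqrt{c-2},\qquad \varepsilon=\sqrt{\rho^2-\nu^2}>0 .
\]
Suppose that there is a sequence of solitary waves in one of two limits:
\begin{itemize}
\item[(I)] $a<1/4$ is fixed, $c\uparrow6$, and $f>0$ everywhere;
\item[(II)] $\rho\to0$ and $\nu/\rho\to\theta\in[0,1)$.
\end{itemize}
We shall reach a contradiction. In both limits $\varepsilon\to0$, and $\Omega=\sqrt{1-\nu^2}$ stays away from $0$. We suppress the index of the sequence and pass to subsequences freely. Constants are uniform along it.

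Introduce
\begin{gather*}
u=-\nu h,\qquad \varphi=\nu+u=\nu f,\qquad z=\nu u+\tfrac12u^2,\qquad p=-\nu P,\\
S=z',\qquad r=p',\qquad n=u-p .
\end{gather*}
Eqs.~\eqref{sys} and \eqref{en} give
\begin{gather}
L(\varphi Lz-\rho^2u)=-u'',\label{scal}\\
r^2=S^2+n^2+u^2\Theta(u),\qquad \Theta(u)=\varepsilon^2-\nu u-\tfrac14u^2 .\label{en2}
\end{gather}
Redefining $s$ by $dy=\varphi\,ds$, we obtain the polynomial system
\begin{equation}\label{poly}
u_s=S,\qquad S_s=\varphi z-\rho^2u-n,\qquad n_s=S-\varphi r,\qquad r_s=-\varphi n .
\end{equation}
It is invariant under the reflection $(s,S,r)\mapsto(-s,-S,-r)$.

\emph{Step 1: two candidate orbits.} The zeros of $\Theta$ are $u_\pm=-2\nu\pm2\rho$, and $u_-<-\nu<0<u_+$. On an interval where $u_-<u<u_+$, Eq.~\eqref{en2} shows that $r\ne0$ and $|n|\le|r|$. Since $(p\pm r)'=r\mp n$, on such an interval
\begin{equation}\label{mono}
\begin{gathered}
p-|r|\le u\le p+|r|,\\
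\text{and both bounds are monotone in the same direction as }p .
\end{gathered}
\end{equation}

Suppose first that $u>u_-$ everywhere, as is always true in (I). If $r<0$ near $y=-\infty$, then \eqref{mono} keeps $u\le0$ for all $y$. This makes $p$ strictly monotone on $\mathbb R$, which is absurd. So $r>0$ near $-\infty$, and there $u\ge0$ and $r\le p\le Cr$. The wave thus decays exponentially. It starts along the branch $\Gamma_+$, with $u>0$, of the one-dimensional unstable manifold of the origin.

Otherwise $\{\varphi<0\}$ has a bounded component, on which $s$ ranges over all of $\mathbb R$. At its ends the solution tends to equilibria of Eq.~\eqref{poly} with
\[
\varphi=S=0,\qquad n=\rho^2\nu,\qquad r=\pm r_0,\qquad r_0^2=\nu^2(\rho^4+\rho^2-\nu^2/4).
\]
Their exponents $\sigma$ on the surface \eqref{en2} solve
\begin{equation}\label{cubic}
\sigma^3+(1+\rho^2+\nu^2/2)\sigma=\pm r_0 .
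\end{equation}
There is one real root, and a nonreal pair whose real part has the opposite sign. On the invariant manifold of that pair $\varphi$ oscillates about $0$. Our orbit is therefore the branch $\Gamma_-$, with $\varphi<0$, of the one-dimensional unstable manifold of the point with $r=r_0$. The same applies to its mirror image, so $\Gamma_-$ is symmetric.

From now on we follow $\Gamma_+$ in the first case and $\Gamma_-$ in the second.

\emph{Step 2: continuation to complex $s$.} Put
\[
g=\frac{S}{\varphi u},\quad X_1=g-\frac ru,\quad X_2=\frac{S_s}{\varphi u},\quad \ell=\big(\varepsilon^2+\nu|u|+|u|^2\big)^{1/2}.
\]
Then $N:=n/u=-\varepsilon^2+\frac32\nu u+\frac12u^2-\varphi X_2$, and Eqs.~\eqref{poly} and \eqref{en2} become
\begin{equation}\label{gX}
\begin{gathered}
u_s=\varphi ug,\qquad g_s=X_2-(u+\varphi)g^2,\\
X_{1,s}=X_2+\varphi N-ug^2-\varphi gX_1,\\
X_{2,s}=-X_1+(3z-\varepsilon^2)g-(u+\varphi)gX_2,\\
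(g-X_1)^2=\varphi^2g^2+N^2+\Theta(u).
\end{gathered}
\end{equation}

An unstable branch is a convergent power series in an exponential of $s$. So $(u,g,X)$ is holomorphic in a left half-plane and converges uniformly as $\re s\to-\infty$. For $\Gamma_+$ the limits are
\[
g=\lambda,\qquad X_1=-\lambda^3/(1-\lambda^2),\qquad X_2=\nu\lambda^2,
\]
where $\lambda\in(0,1)$ solves $\lambda^2\big((1-\lambda^2)^{-1}-\nu^2\big)=\varepsilon^2$. For $\Gamma_-$ they are
\[
g=-\sigma/\nu,\qquad X_1=(r_0-\sigma)/\nu,\qquad X_2=-\sigma^2/\nu,
\]
where $\sigma$ is the positive root of Eq.~\eqref{cubic}. In both cases the limit of $X$ is $O(\ell^2)$.

Let $\Sigma(s_0)=\{s_0-\varrho e^{i\vartheta}:\varrho\ge0,\ |\vartheta|\le\pi/4\}$, and fix a small $\delta>0$. Let $\mathcal D$ be the open set of those $s_0$ for which $(u,g,X)$ continues holomorphically to $\Sigma(s_0)$ with $\ell<\delta$ there.

\begin{lemma}\label{L1}
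The solution is holomorphic on $\bar{\mathcal D}$, and there
\begin{equation}\label{slow}
X=O(\ell^2),\qquad \Omega^2g^2=\Theta(u)+O(\ell^3).
\end{equation}
If $s_0\in\partial\mathcal D$, then $\ell=\delta$ somewhere on $\Sigma(s_0)$.
\end{lemma}

\begin{proof}
Suppose $|X|\le\ell\le\delta$ on a sector. The last line of \eqref{gX} gives $g=O(\ell)$. Hence $\log\ell$ has Lipschitz constant $O(\delta)$, and $X_\pm=X_1\mp i\Omega X_2$ satisfy
\[
\partial_sX_\pm=\pm i\Omega X_\pm+O(\ell^2).
\]
Integrating from infinity along the ray $s-\varrho e^{\pm i\pi/4}$, we get
\[
|X_\pm(s)|\le C\ell(s)^2\int_0^\infty e^{(C\delta-\Omega/\sqrt2)\varrho}\,d\varrho\le C\ell(s)^2 .
\]
For small $\delta$ this improves the assumption to $|X|\le\ell/2$. Sliding the sector horizontally from the far left proves \eqref{slow} on $\mathcal D$. A bounded solution of the polynomial system \eqref{gX} extends by a fixed distance, which gives the remaining claims.
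\end{proof}

\emph{Step 3: the first pulse.} Write $s=T\tau$, and use $\tau$ as well as $s$ to label points. Rescale by
\[
\text{(I)}\ \ u=\frac{\varepsilon^2}{\nu}w,\quad T=\frac{\Omega}{\varepsilon\nu};\qquad\qquad \text{(II)}\ \ u=\rho w,\quad T=\rho^{-2}.
\]
Where $w$ is bounded, $\ell\to0$, and by \eqref{slow} the following equations hold up to $o(1)$:
\[
\text{(I)}\ \ w_\tau^2=w^2(1-w);\qquad \text{(II)}\ \ w_\tau^2=w^2(\theta+w)^2\big(1-(\theta+w/2)^2\big).
\]
Let $w_0$ be the nonconstant even solution with $w_0(0)=1$ in (I), and with $w_0(0)=-2\theta\pm2$ for $\Gamma_\pm$ in (II).

The function $w_0$ is holomorphic for $\re\tau\ne0$ and on a segment $(-i\tau_*,i\tau_*)$. It is real on this segment and tends to infinity at its ends. In (I) this is clear, since $w_0=\sech^2(\tau/2)$. In (II), singularities occur only where $w_0$ is unbounded. The conic $v^2=1-(\theta+w/2)^2$ is a sphere, on which $d\tau=dw/(w(\theta+w)v)$ has real residues. So $\re\tau$ is single-valued on it. Both points with $w=\infty$ are reached from the crest along paths with $w$ real and $v$ imaginary. On these paths $\tau$ is imaginary and has a finite limit, which proves the claim.

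\begin{lemma}\label{L2}
Suppose $w_0$ is holomorphic on $\Sigma(\tau_1)$. After a suitable real translation of each orbit, eventually $\tau_1\in\mathcal D$. Moreover, $w$ is uniformly bounded on $\Sigma(\tau_1)$ and tends to $w_0$ there locally uniformly.
\end{lemma}

\begin{proof}
Let $\psi=(u/\varphi)^{\pm1}$ on $\Gamma_\pm$. Then $0<\psi<1$ for real $s\in\mathcal D$, and
\[
(\log\psi)_s=\pm\nu g,\qquad |u-u(-\infty)|=\frac{\nu|\psi|}{|1-\psi|}.
\]
Let $d=|w-w(-\infty)|$, fix a small $d_0>0$, and consider a left-opening sector $\Sigma'$ of half-angle $\pi/3$ with real vertex. If $d\le2d_0$ on $\Sigma'$, then by \eqref{slow} $g$ differs from $g(-\infty)$ by at most $|g(-\infty)|/10$. So $|\psi|$ decreases along every ray of $\Sigma'$, and $d$ is largest at the vertex. We may therefore slide the vertex to the right until $d=d_0$ there.

Translate so that this happens at the point $\tau_0<0$ where $|w_0-w_0(-\infty)|=d_0$. The limiting first-order equation is regular there, so $w\to w_0$ on a real interval ending at $\tau_0$. By Vitali's theorem this holds throughout $\Sigma'$.

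Now slide a sector $\Sigma$ horizontally from inside $\Sigma'$ to $\Sigma(\tau_1)$. Only a bounded part of it leaves $\Sigma'$. Thus convergence on $\Sigma$ implies $|w|\le M$ there, with $M$ depending only on $w_0$ and $\tau_1$. On $\bar{\mathcal D}$ we have $|w_\tau|\le C(1+|w|)^3$. By Lemma~\ref{L1}, the sector can advance by a fixed step within $\mathcal D$, with $|w|\le2M$. Vitali's theorem restores convergence, and finitely many steps suffice.
\end{proof}

\emph{Step 4: symmetry about the first crest.} Apply Lemma~\ref{L2} with $\tau_1=\tau_*/2$. By \eqref{slow}, $r=u(g+O(\ell^2))$ and $p=u(1+o(1))$ for real $\tau\le\tau_1$. Hence all zeros of $r$ in this range are $o(1)$. At $\tau_1$, both $p\pm|r|$ lie in $(u_-,u_+)$, and $p$ is moving away from the crest value $u_\pm$.

By \eqref{mono}, $u$ never returns to that value. It cannot reach the other end of $(u_-,u_+)$ either, by the definition of the two cases. So $r\ne0$ from $\tau_1$ onward. For $\Gamma_+$, \eqref{mono} also gives $u\ge p-|r|\ge0$ there, because $p-|r|$ decreases to $0$. The whole wave is then $\Gamma_+$, and so is its mirror image.

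In both cases the orbit is thus symmetric, and $r$ vanishes at its center. After a translation by $o(1)$ the center is $\tau=0$. Consequently $u$ is real and $g$ is imaginary on every compact part of the segment $[0,i\tau_*)$, far enough along the sequence.

\emph{Step 5: the limit at the singularity.} Define
\[
\text{(I)}\ \ \zeta=-2iTw^{-1/2};\qquad\qquad \text{(II)}\ \ \zeta=-iTw^{-2}.
\]
By \eqref{slow}, $\zeta_s^2=1+O(\ell+1/|w|)$ for large $|w|$. Continue $\zeta$ from the point $\tau_2=i(\tau_*-\eta)$, where $i\zeta>0$. If $\delta$ and $\eta$ are small, then $|\zeta_s-1|\le1/10$ along any path in $\bar{\mathcal D}$ on which $|\zeta|\le20\eta T$. The same estimate for $w_0$ gives $0.8\,\eta T\le|\zeta(\tau_2)|\le1.2\,\eta T$.

In terms of $\zeta$, we have $u=4\Omega^2\nu^{-3}(i\zeta)^{-2}$ in (I) and $u=\pm(i\zeta)^{-1/2}$ in (II). So we can fix $R$ such that $\ell<\delta/2$ whenever $\zeta$ lies in
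\[
\mathcal W=\{\re\zeta<-R+\tfrac12|\im\zeta|\}.
\]
We claim that the inverse function $s(\zeta)$ continues to $\mathcal W\cap\{|\zeta|<2\eta T\}$, with values in $\mathcal D$.

This set is star-shaped about $-2R$. Continue $s(\zeta)$ from $\zeta(\tau_2)$ to $-2R$, and then along segments. As long as the lifted path stays in $\bar{\mathcal D}$, it satisfies $|\tau-\tau_2|\le5\eta$. Suppose it reached a point $s_1\in\partial\mathcal D$, and follow any ray of $\Sigma(s_1)$. For a length $15\eta T$ we have $|\zeta|<20\eta T$, and $\zeta$ moves within an angle $\pi/3$ of the negative real direction. It therefore stays in $\mathcal W$, and $\ell<\delta/2$. After that the ray lies in $\re\tau<-\eta$. These remaining parts of the rays are covered by finitely many fixed sectors with vertices in $\re\tau<0$, on which $\ell\to0$ by Lemma~\ref{L2}. This contradicts Lemma~\ref{L1} and proves the claim.

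Thus $g$ and $X$ are uniformly bounded holomorphic functions of $\zeta$ on sets that exhaust $\mathcal W$. By Montel's theorem they converge to a solution of \eqref{gX}, parametrized by $\zeta\in\mathcal W$, that satisfies \eqref{slow}. The limiting parameters are $\varepsilon=0$ and $\rho=\nu$, with $\nu=4a$ in (I) and $\nu=0$ in (II). By Step 4 and analyticity, $g$ is imaginary where $i\zeta>2R$. Schwarz reflection extends $g$ to $|\arg(i\zeta)|\le\pi+0.4$, $|\zeta|$ large, on the Riemann surface of the logarithm.

For $\nu=\rho=0$, Eq.~\eqref{scal} is odd in $u$, so we may assume $u>0$ where $i\zeta>0$. Let $m=2$ in (I) and $m=1$ in (II), and put $\omega=u^{-1/m}$. Then $g$ is holomorphic for $|\arg\omega|\le\pi/2+0.2$ and $|\omega|$ large. Also $dy/d\omega=-m/(\omega g)$, and by \eqref{slow}, $(\omega g)^2$ equals a negative constant plus $O(1/|\omega|)$. Hence a variable $\xi=\pm iy+\mathrm{const}$, real for real $\omega$, satisfies
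\[
\xi=b\omega+O(\log|\omega|),\qquad b>0 .
\]
By Rouch\'e's theorem this relation can be inverted on a half-plane $\re\xi\ge R_1$. We obtain there a holomorphic solution of Eq.~\eqref{scal}, with $\rho=\nu$, that is real for real $\xi$ and satisfies
\begin{equation}\label{inner}
u=(b/\xi)^m+O(|\xi|^{-m-1/2}).
\end{equation}

\emph{Step 6: no such solution exists.} The remainder in Eq.~\eqref{inner} is integrable on vertical lines. So
\[
u(\xi)=\int_0^\infty e^{-k\xi}\,\tilde u(k)\,dk,
\]
where $\tilde u$ is real, continuous and of at most exponential growth. Inversion along $\re\xi=1/k$ shows that $\tilde u=b^mk^{m-1}+O(k^{m-1/2})$ as $k\to0$. Since $L$ acts as multiplication by $1+k^2$, Eq.~\eqref{scal} becomes
\begin{equation}\label{volt}
\begin{split}
k^2\Big(\frac1{1+k^2}-\nu^2\Big)\tilde u
={}&\frac\nu2(1+k^2)\,(\tilde u*\tilde u)\\
&+\tilde u*\Big[(1+k^2)\big(\nu\tilde u+\tfrac12\tilde u*\tilde u\big)\Big],
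\end{split}
\end{equation}
where $*$ is convolution on $[0,k]$.

The function $\tilde u$ is positive for small $k>0$. At a first positive zero the left side would vanish while the right side is positive. So $\tilde u>0$ on $(0,\infty)$. In (I), Eq.~\eqref{volt} then fails at $k^2=\nu^{-2}-1$.

In (II), Eq.~\eqref{volt} implies $\tilde u\ge\frac12\tilde u*[k^2(\tilde u*\tilde u)]$. For a fixed large $\xi$, the moments $M_j=\int_0^\infty k^je^{-k\xi}\tilde u\,dk$ therefore satisfy $M_j\ge\frac12M_0^2M_{j+2}$. They grow at most geometrically, so $\tilde u$ has compact support. This contradicts its positivity.

Both limits are thus impossible. Together with Eq.~\eqref{height}, this gives our last result.

\begin{theorem}\label{T3}
\textup{(i)} Let $0<a<1/4$. There is $\delta_0>0$ such that any solitary wave with $6-\delta_0<c<6$ has $\max\re Q=(c+6)/8$. In particular, no such wave is dark or of small amplitude.

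\textup{(ii)} Let $2<c_1<6$. There is $\delta_0>0$ such that Eq.~\eqref{pde} has no solitary wave when $2<c\le c_1$ and $0<a^2(c-2)<\delta_0$.
\end{theorem}

Part (i) rules out exact dark KdV solitons. Part (ii), with $a$ fixed, rules out both MKdV families. With $c$ fixed, it shows that no DNLS soliton of speed $2<c<6$ on a constant background survives a small deformation $a\ne0$. None of this conflicts with the simulations of Ref.~\cite{GWMK}, since an approximate wave may persist over a long finite time.

\section{Conclusion and Future Work}

We reduced the traveling wave problem for the CH-DNLS equation to a real system without approximation. This gave a sharp existence criterion for anti-dark waves of speed $c>6$ and any amplitude, uniqueness of the smooth waves, peaked waves at large speed, and an error bound for the KdV approximation. It also showed that the other three formal families have no exact counterparts in their asymptotic regimes.

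Several questions remain. We have not found the profiles in closed form or studied their stability. The change from smooth to peaked crests is located only within $18<c<10+2\sqrt{16+a^{-2}}$. Our results do not cover speeds $c\le2$, waves with oscillating tails when \eqref{cond} fails, or speeds $2<c\le6$ outside the ranges of Theorem~\ref{T3}. Finally, we expect the dark KdV and the MKdV pulses to lose energy through exponentially small radiation, and it would be useful to compute the rate.

\begin{thebibliography}{99}
\bibitem{CH} R. Camassa, D. D. Holm, Phys. Rev. Lett. \textbf{71} (1993) 1661.
\bibitem{Ar} A. Arnaudon, J. Nonlinear Sci. \textbf{26} (2016) 1133.
\bibitem{My} I. K. Mylonas, C. B. Ward, P. G. Kevrekidis, V. M. Rothos, D. J. Frantzeskakis, Phys. Lett. A \textbf{381} (2017) 3965.
\bibitem{Mj} E. Mj{\o}lhus, Phys. Scr. \textbf{40} (1989) 227.
\bibitem{DWH} P. L. Dong, Z. W. Wu, J. S. He, Rom. J. Phys. \textbf{62} (2017); arXiv:1704.03115.
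\bibitem{GWMK} L. J. Guo, C. B. Ward, I. K. Mylonas, P. G. Kevrekidis, arXiv:1812.05149.
\bibitem{DLL} X. Deng, S. Lafortune, Z. Liu, arXiv:2412.19342.
\bibitem{HT} H. Hofer, J. F. Toland, Math. Ann. \textbf{268} (1984) 387.
\bibitem{AT} C. J. Amick, J. F. Toland, European J. Appl. Math. \textbf{3} (1992) 97.
\bibitem{SK} H. Segur, M. D. Kruskal, Phys. Rev. Lett. \textbf{58} (1987) 747.
\bibitem{PRG} Y. Pomeau, A. Ramani, B. Grammaticos, Physica D \textbf{31} (1988) 127.
\bibitem{AM} C. J. Amick, J. B. McLeod, Stability Appl. Anal. Contin. Media \textbf{1} (1991) 127.
\bibitem{AY} T. R. Akylas, T.-S. Yang, Stud. Appl. Math. \textbf{94} (1995) 1.
\bibitem{GGSZ} O. M. L. Gomide, M. Guardia, T. M. Seara, C. Zeng, arXiv:2107.14566.
\bibitem{TP} A. Tovbis, D. Pelinovsky, Nonlinearity \textbf{19} (2006) 2277.
\bibitem{BGP} I. Baldom\'a, M. Guardia, D. E. Pelinovsky, arXiv:2412.01563.
\bibitem{CS} X. Chang, J. Szmigielski, arXiv:1610.06537.
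\bibitem{BS} J. Busca, B. Sirakov, J. Differential Equations \textbf{163} (2000) 41.
\end{thebibliography}

\end{document}
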